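# Variational inequalities with infinitely many constraints: optimal oracle complexity and exact reduction to a logarithmic sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty and Nedić proved an $O(T^{-1/2})$ rate for stochastic monotone variational inequalities with infinitely many sampled convex constraints, under a mean-square error bound with constant $q$. Under the same assumptions we prove the rate

$$O\Big(\frac{LD^2}{T}+\frac{(M+\sigma)D}{\sqrt T}+\frac{BD}{\sqrt{qK}}\Big)$$

with $T$ operator calls and $K$ constraint calls. The first two terms are the optimal rate with exact projections, and we prove that the third is optimal too. We also show that $N$ sampled constraints in $\mathbb R^n$ reproduce any fixed projection or solution *exactly*, except with probability $2n(1-q)^N$. This reduces the number of sampled constraints from polynomial to logarithmic in the accuracy.

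## 1. Setting and previous results

Let $Y\subset\mathbb R^n$ be compact and convex, with diameter at most $D$. Let $g_a:\mathbb R^n\to\mathbb R$, $a\in\mathcal A$, be convex functions, measurable in $a$. Their subgradients at points of $Y$ have norm at most $M_g$. The feasible set

$$S=\{x\in Y: g_a(x)\le0\text{ for all }a\in\mathcal A\}$$

is nonempty. The problem $\mathrm{VI}(S,F)$ asks for $x^*\in S$ with $\langle F(x^*),x-x^*\rangle\ge0$ for all $x\in S$. We use the assumptions of [1], where $D$ denotes the squared diameter.

* **Operator.** $F:Y\to\mathbb R^n$ is monotone and $\|F(x)-F(y)\|\le L\|x-y\|+M$. Hence $\|F\|\le B$ on $Y$ for some $B>0$. An *operator call* returns an unbiased estimate of $F(x)$ with variance at most $\sigma^2$, using fresh randomness.
* **Error bound.** We can draw independent *samples* $\omega\in\mathcal A$ from a distribution that satisfies, for some $q\in(0,1]$,

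$$\mathbb E[g_\omega^+(x)^2]\ge qM_g^2\operatorname{dist}^2(x,S)\qquad(x\in Y).\tag{EB}$$

This $q$ is the constant of [1] at its best relaxation parameter $\beta=1$. A *constraint call* returns the value and a subgradient of one sampled constraint at one point.

The dual gap $G(y)=\sup_{x\in S}\langle F(x),y-x\rangle$ is $B$-Lipschitz, and it is nonnegative on $S$. The criterion in [1] is $|G(y)|$, which can vanish at infeasible points. We use the stronger criterion

$$\operatorname{Err}(y)=G(\Pi_Sy)+B\operatorname{dist}(y,S),$$

which vanishes exactly at weak (Minty) solutions. For $y\in Y$,

$$|G(y)|\le\operatorname{Err}(y)\le G(y)+2B\operatorname{dist}(y,S),\qquad \operatorname{Err}(y)\le 2BD.\tag{1}$$

**Best previous results.** To my knowledge, the best guarantee in this generality is that of Chakraborty and Nedić [1, §§5–6]. With tuned step sizes, after $T$ iterations it reads

$$\mathbb E|G(\hat x_T)|=O\Big(\frac{(B/\sqrt q+M+\sigma)D}{\sqrt T}\Big)+\text{an infeasibility term}.\tag{2}$$

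The last term is controlled by drawing $\lceil k^{1/r}\rceil$ constraints at iteration $k$, or order $q^{-1}\log T$ at every iteration. The first term remains of order $T^{-1/2}$ even when $M=\sigma=0$, however many constraints are drawn. The sequel [2] treats minimization and also has rate $T^{-1/2}$ without strong convexity.

Faster rates are known for *finitely many smooth* constraints that are all evaluated together. For deterministic Lipschitz operators, Boob, Deng and Khalafi [3] need $O(1/\varepsilon)$ evaluations. Under Slater's condition, Wu, Luo and Ouyang [4] need $O(1/\varepsilon)$ operator calls and $O(1/\sqrt\varepsilon)$ full Jacobians.

For reduction to a finite sample, the benchmark is the scenario approach of Calafiore, Campi and Garatti [5]. Under (EB), every point of $Y\setminus S$ violates a random constraint with probability at least $q$. Their bound therefore recovers a projection onto $S$ from $O(q^{-1}(n+\log(1/\delta)))$ samples, with probability $1-\delta$.

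## 2. New results

### Oracle complexity

**Algorithm A.** Choose $u_0=w_0\in Y$, a step size $\gamma>0$, and integers $T,J\ge1$. Let $f_t$ be the result of an operator call at $u_t$. Set $f_{-1}=f_0$ and $h_t=2f_{t-1}-f_{t-2}$. For $t=1,\dots,T$:

1. Set $z_0=w_{t-1}$.
2. For $j=1,\dots,J$, compute
$$v_j=\Pi_Y\Big[\frac{Jz_{j-1}+u_{t-1}-\gamma h_t}{J+1}\Big].$$
Draw a fresh $\omega_j$, take $d_j\in\partial g_{\omega_j}(v_j)$, and set $z_j=v_j-g_{\omega_j}^+(v_j)d_j/\|d_j\|^2$. If the constraint is satisfied, this means $z_j=v_j$.
3. Set $u_t=\frac1J\sum_{j}v_j$ and $w_t=z_J$.

The output is $\bar u=\frac1T\sum_{t=1}^Tu_t$. The algorithm makes $T$ operator calls and $K=TJ$ constraint calls. Like [1], it uses only Polyak steps and projections onto $Y$.

**Theorem 1.** Let $A=4M^2+8\sigma^2+2B^2/(qJ)$. For every $\gamma\le1/(4L)$,

$$\mathbb E\operatorname{Err}(\bar u)\le\frac{D^2}{\gamma T}+\gamma A+\frac{\sigma D}{\sqrt T}.$$

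In particular, $\gamma=\min\{1/(4L),D/\sqrt{AT}\}$ gives

$$\mathbb E\operatorname{Err}(\bar u)\le\frac{4LD^2}{T}+\frac{(4M+7\sigma)D}{\sqrt T}+\frac{3BD}{\sqrt{qK}}.\tag{3}$$

Up to an absolute constant, (3) is attainable for every pair of budgets $T,K\ge1$.

The choice $J=1$ already gives (2) with one constraint per iteration and no extra term. The choice $J=T$ gives $O(1/T)$ when $M=\sigma=0$.

The first two terms of (3) are the rate of stochastic mirror-prox with exact projections onto $S$ [6]. As functions of $L,M,\sigma,D$, they match the classical high-dimensional lower bounds for problems without functional constraints [7]. The third term is also optimal.

**Theorem 2.** Let $B,D>0$, $q\le1/8$ and $K\ge1/q$. For every randomized algorithm making at most $K$ constraint calls, there is an instance in dimension $8K+1$ on which its output $y$ satisfies

$$\mathbb E\operatorname{Err}(y)\ge\frac{BD}{130\sqrt{qK}}.$$

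The instance has a known constant operator and a single constraint.

### Sample complexity

Many constraint calls are necessary, but very few distinct constraints are. For independent samples $\omega_1,\dots,\omega_N$, put

$$S_N=\{x\in Y:g_{\omega_i}(x)\le0,\ i=1,\dots,N\}.$$

Write $\mathcal N_Z(x)$ for the normal cone of a convex set $Z$ at $x$.

**Theorem 3 (exact reduction).** For every fixed $x\in S$ and $v\in\mathcal N_S(x)$,

$$\mathbb P\big(v\notin\mathcal N_{S_N}(x)\big)\le2n(1-q)^N.$$

The same bound therefore applies to the event $\Pi_{S_N}y\ne\Pi_Sy$ for a fixed $y$. It also applies to the event that a fixed solution of $\mathrm{VI}(S,F)$ fails to solve $\mathrm{VI}(S_N,F)$.

Conversely, for all $n,q,N$ there is an instance with failure probability at least $\frac12\min\{1,n(1-q)^N\}$.

Thus the $n$ in the scenario bound becomes $\log n$. No smoothness, Slater point or nondegeneracy is required.

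**Theorem 4.** Let $0<\varepsilon\le BD/2$. A method that projects only onto one fixed set $S_N$ achieves $\mathbb E\operatorname{Err}\le\varepsilon$ with

$$N=O\Big(\frac1q\log\frac{nBD}{\varepsilon}\Big)\ \text{samples and}\ \ O\Big(1+\frac{LD^2}{\varepsilon}+\frac{(M^2+\sigma^2)D^2}{\varepsilon^2}\Big)\ \text{operator calls}.$$

For $q\le1/2$, every method with this accuracy guarantee that sees only sampled constraints needs $N\ge\frac1{2q}\ln\frac{BD}{2\varepsilon}$, even when $n=1$.

Theorem 3 also extends the rates of [4], up to logarithms, to infinitely many constraints.

**Theorem 5.** Suppose additionally that:

* $M=\sigma=0$;
* every $g_a$ has an $H$-Lipschitz gradient on $Y$, with $H>0$;
* some $\hat x\in Y$ satisfies $g_a(\hat x)\le-\theta<0$ for all $a$.

For $0<\varepsilon\le BD$ and $0<\delta<1$, set

$$N=\Big\lceil\frac1q\ln\frac{2n}\delta\Big\rceil,\qquad m=\Big\lceil8\sqrt{\frac{HBD^3}{\theta\varepsilon}}\Big\rceil,\qquad \ell=\Big\lceil\log_2\frac{4BD}\varepsilon\Big\rceil.$$

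Then $\operatorname{Err}\le\varepsilon$ can be achieved with probability at least $1-\delta$ using $N$ samples, $Nm\ell$ constraint calls, and $O((LD^2/\varepsilon+m)\ell)$ operator calls.

Here the number of samples is independent of $\varepsilon$, and the number of constraint calls is $\tilde O(\varepsilon^{-1/2})$. The guarantee (2) requires at least order $\varepsilon^{-2}$ of each.

**Scope.** Theorems 1, 4 and 5 use different algorithms. Theorem 4 does not count the work of projecting onto $S_N$. Each step in Theorem 5 minimizes over $Y$ a quadratic plus a maximum of $N+1$ known affine functions, which needs no oracle calls.

We will twice use Robinson's elementary bound. If $g$ is convex and $g(\hat x)\le-\theta<0$ for some $\hat x\in Y$, then

$$\operatorname{dist}(x,Y\cap\{g\le0\})\le Dg^+(x)/\theta\qquad(x\in Y).\tag{4}$$

Indeed, with $s=g^+(x)$, the point $x+\frac{s}{s+\theta}(\hat x-x)$ is feasible.

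## 3. Proof of Theorem 1

The outer loop is operator extrapolation [8], and the inner loop adapts the sliding technique of Lan and Ouyang [9]. The key point is that the inner loop satisfies the inequality of an exact projection, with an additional term that controls infeasibility.

**Lemma 6.** Let $\gamma\le1/(4L)$. Let $u_t\in Y$ be generated sequentially, with $f_t$, $h_t$ and $\bar u$ defined as above. Suppose that for all $x\in S$ and $1\le t\le T$,

$$\gamma\langle h_t,u_t-x\rangle+\tfrac12\|u_t-u_{t-1}\|^2+R_t\le V_{t-1}(x)-V_t(x),\tag{5}$$

where $R_t\ge0$ does not depend on $x$, $V_0(x)\le D^2$, and $V_T(x)\ge\frac12\|u_T-x\|^2$. Then

$$\mathbb EG(\bar u)+\frac1{\gamma T}\sum_{t=1}^T\mathbb ER_t\le\frac{D^2}{\gamma T}+\gamma(4M^2+8\sigma^2)+\frac{\sigma D}{\sqrt T}.$$

*Proof.* Put $e_t=f_t-f_{t-1}$, $s_t=u_t-u_{t-1}$ and $b_t=f_t-F(u_t)$. The estimate $f_T$ is used only in the analysis. All sums run over $t=1,\dots,T$. Since $h_t=f_t-e_t+e_{t-1}$ and $e_0=0$,

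$$\sum\langle h_t,u_t-x\rangle=\sum\langle f_t,u_t-x\rangle-\langle e_T,u_T-x\rangle+\sum\langle e_{t-1},s_t\rangle.$$

Young's inequality gives

$$\gamma\langle e_T,u_T-x\rangle\le\gamma^2\|e_T\|^2+V_T(x),\qquad-\gamma\langle e_{t-1},s_t\rangle\le\gamma^2\|e_{t-1}\|^2+\tfrac14\|s_t\|^2.$$

Also $\|e_t\|^2\le4(L^2\|s_t\|^2+M^2+\|b_t\|^2+\|b_{t-1}\|^2)$ and $4\gamma^2L^2\le\frac14$. Summing (5) therefore yields

$$\gamma\sum\langle f_t,u_t-x\rangle+\sum R_t\le D^2+4\gamma^2\sum\big(M^2+\|b_t\|^2+\|b_{t-1}\|^2\big).$$

By monotonicity,

$$T\langle F(x),\bar u-x\rangle\le\sum\langle f_t,u_t-x\rangle-\sum\langle b_t,u_t-u_0\rangle+D\Big\|\sum b_t\Big\|.$$

Combine these two inequalities, take the supremum over $x\in S$, and take expectations. The $b_t$ are martingale differences, so $\mathbb E\langle b_t,u_t-u_0\rangle=0$ and $\mathbb E\|\sum b_t\|\le\sigma\sqrt T$. ∎

We now verify (5) for Algorithm A. Fix $t$ and $x\in S$. The point $v_j$ minimizes over $Y$ the $(J+1)$-strongly convex function

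$$v\mapsto\gamma\langle h_t,v\rangle+\tfrac12\|v-u_{t-1}\|^2+\tfrac J2\|v-z_{j-1}\|^2.$$

Consequently,

$$\gamma\langle h_t,v_j-x\rangle+\tfrac12\|v_j-u_{t-1}\|^2+\tfrac{J+1}2\|v_j-x\|^2\le\tfrac12\|u_{t-1}-x\|^2+\tfrac J2\|z_{j-1}-x\|^2.$$

Let $r_j=g_{\omega_j}^+(v_j)/M_g$. Since $\langle d_j,v_j-x\rangle\ge g_{\omega_j}(v_j)$, the Polyak step satisfies $\|z_j-x\|^2\le\|v_j-x\|^2-r_j^2$. Hence

$$\begin{aligned}&\gamma\langle h_t,v_j-x\rangle+\tfrac12\|v_j-u_{t-1}\|^2+\tfrac12\|v_j-x\|^2+\tfrac J2r_j^2\\&\qquad\le\tfrac12\|u_{t-1}-x\|^2+\tfrac J2\big(\|z_{j-1}-x\|^2-\|z_j-x\|^2\big).\end{aligned}$$

Average over $j$ and use convexity of the squared norm. This gives (5) with

$$V_t(x)=\tfrac12\|u_t-x\|^2+\tfrac12\|w_t-x\|^2,\qquad R_t=\tfrac12\sum_{j=1}^Jr_j^2.$$

Each $\omega_j$ is drawn after $v_j\in Y$ is determined. So (EB) and convexity of $\operatorname{dist}^2(\cdot,S)$ give

$$\frac1{\gamma T}\sum_t\mathbb ER_t\ge\frac{qJ}{2\gamma}\mathbb E\operatorname{dist}^2(\bar u,S)\ge2B\,\mathbb E\operatorname{dist}(\bar u,S)-\frac{2\gamma B^2}{qJ}.$$

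Lemma 6 and (1) now prove the first bound. For the stated step size,

$$\frac{D^2}{\gamma T}+\gamma A\le\frac{4LD^2}T+2D\sqrt{A/T},$$

which gives (3).

For arbitrary budgets with $K\ge T$, take $J=\lfloor K/T\rfloor$. If $K<T$, run $K$ rounds with $J=1$, and let each $f_t$ be the average of $\lfloor T/K\rfloor$ operator calls. The operator assumption always holds with $(L,M)=(0,2B)$, and the proof allows $L=0$. Thus (3) gives $O(\sigma D/\sqrt T+BD/\sqrt{qK})$. ∎

## 4. Proof of Theorem 2

We adapt the sign-guessing argument for nonsmooth minimization [7, 10]. By scaling, assume $B=1$ and $D=2$. Let $Y$ be the unit ball of $\mathbb R\times\mathbb R^{8K}$, let $F\equiv(1,0)$, and put $\rho=\sqrt{8q}\le1$. For a uniformly random $s\in\{\pm1\}^{8K}$, use the single constraint

$$g(t,z)=\max_is_iz_i-\rho t.$$

We may take $M_g=\sqrt2$. Since $g(1,0)=-\rho$, (4) gives $\operatorname{dist}(x,S)\le2g^+(x)/\rho$, which is (EB).

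Let $\tau=(1+64qK)^{-1/2}$. The point $(-\tau,-\rho\tau s)$ lies in $S$, so $G(t,z)\ge t+\tau$.

On a query $(t,z)$, the oracle scans the coordinates in order of decreasing $|z_i|$, breaking ties by index. It stops at the first $i$ with $s_iz_i\ge0$. This index attains the maximum and determines the value and a subgradient. If there is no such index, the oracle has inspected all signs and uses the first maximizer. In both cases the answer depends only on inspected signs.

Each newly inspected sign stops the scan with conditional probability at least $1/2$. So $K$ queries inspect at most $2K$ distinct signs in expectation. With probability at least $1/2$, at least $4K$ signs remain uninspected.

Given the inspected signs and the algorithm's randomness, the output $y=(t,z)$ is fixed and the remaining signs are uniform. By symmetry, the set $I=\{i:s_iz_i\ge0\}$ therefore has at least $2K$ elements with probability at least $1/4$.

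On this event, write $\Pi_Sy=(t',z')$. If $t'\ge-\tau/2$, then $G(\Pi_Sy)\ge\tau/2$. Otherwise $s_iz_i'\le\rho t'<-\rho\tau/2$ for all $i$, and the coordinates in $I$ give

$$\operatorname{dist}(y,S)\ge\sqrt{2K}\,\rho\tau/2\ge\tau/2.$$

Thus $\mathbb E\operatorname{Err}(y)\ge\tau/8\ge1/(65\sqrt{qK})$. The same bound then holds for some fixed $s$. ∎

## 5. Proof of Theorem 3

The idea is that (EB) writes every normal to $S$ as an average of normals to individual constraints. An extreme normal cannot be a nontrivial average, so a single sample supplies it with probability at least $q$. We then collect at most $n$ extreme normals. The lines contained in the normal cone need a separate argument.

Fix $x\in S$ and put

$$Z_a=Y\cap\{g_a\le0\},\qquad C_Y=\mathcal N_Y(x),\qquad C_a=\mathcal N_{Z_a}(x),\qquad C=\mathcal N_S(x).$$

Then $C_Y\subset C_a\subset C$. We take the probability space to be complete. The random closed convex sets and projections below are measurable by the standard rules in [11, Ch. 14].

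Since $g_a^+(y)\le M_g\operatorname{dist}(y,Z_a)$ on $Y$, (EB) implies

$$\mathbb E\operatorname{dist}^2(y,Z_\omega)\ge q\operatorname{dist}^2(y,S)\qquad(y\in Y).\tag{6}$$

The next lemma is a stochastic form of the dual description of linear regularity. See [12] for finite families.

**Lemma 7.** Every $v\in C$ can be written as $v=c+\mathbb EU(\omega)$, where $c\in C_Y$, $U(\omega)\in C_\omega$ almost surely, and $\mathbb E\|U\|^2\le\|v\|^2/q$.

*Proof.* For $\lambda>0$, let $x_\lambda$ minimize

$$\tfrac12\|y-x-v\|^2+\tfrac\lambda2\mathbb E\operatorname{dist}^2(y,Z_\omega)$$

over $y\in Y$. Put $\pi_\lambda=\Pi_{Z_\omega}x_\lambda$ and $U_\lambda=\lambda(x_\lambda-\pi_\lambda)$. The optimality condition is

$$x+v-x_\lambda-\mathbb EU_\lambda\in\mathcal N_Y(x_\lambda).\tag{7}$$

Since $x\in Z_\omega$, we have $\langle U_\lambda,x_\lambda-x\rangle\ge\|U_\lambda\|^2/\lambda$. Take the inner product of (7) with $x_\lambda-x$, and then use $v\in C$ and (6):

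$$\|x_\lambda-x\|^2+\frac{\|U_\lambda\|_{L^2}^2}\lambda\le\langle v,x_\lambda-x\rangle\le\|v\|\operatorname{dist}(x_\lambda,S)\le\frac{\|v\|\,\|U_\lambda\|_{L^2}}{\lambda\sqrt q}.$$

Hence $\|U_\lambda\|_{L^2}\le\|v\|/\sqrt q$, and $x_\lambda\to x$ as $\lambda\to\infty$. Along a sequence, $U_\lambda$ converges weakly in $L^2$ to some $U$ with the same norm bound. Passing to the limit in (7) gives $v-\mathbb EU\in C_Y$.

It remains to show that $U\in C_\omega$ almost surely. The functional

$$\Psi(X)=\mathbb E\max_{z\in Z_\omega}\langle X(\omega),z-x\rangle$$

is convex and $D$-Lipschitz on $L^2$, so it is weakly lower semicontinuous. Since $U_\lambda$ is normal to $Z_\omega$ at $\pi_\lambda$,

$$\Psi(U_\lambda)=\mathbb E\langle U_\lambda,\pi_\lambda-x\rangle\le\|U_\lambda\|_{L^2}\|x_\lambda-x\|\to0.$$

Thus $\Psi(U)\le0$. The integrand is nonnegative because $x\in Z_\omega$, so it vanishes almost surely. This says that $U\in C_\omega$. ∎

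Let $W=C\cap(-C)$ and $d=\dim W$. Let $Q$ be the orthogonal projection onto $W^\perp$. The cone $C'=QC=C\cap W^\perp$ is closed and contains no line, so it is generated by its extreme rays. By Carathéodory's theorem, the given vector $v\in C$ has a deterministic representation

$$v=w_0+e_1+\dots+e_k,\qquad w_0\in W,\quad k\le n-d,\tag{8}$$

where each $e_j\ne0$ lies on an extreme ray of $C'$.

We need the following fact.

**Face property.** Let $\mathcal F$ be $\{0\}$ or an extreme ray of $C'$. Suppose that $c'\in C'$, that $X$ is integrable with values in $C'$, and that $c'+\mathbb EX\in\mathcal F$. Then $c'\in\mathcal F$ and $X\in\mathcal F$ almost surely.

To see this, note that for every event $E$ the three vectors $c'$, $\mathbb E[X1_E]$ and $\mathbb E[X1_{E^c}]$ lie in $C'$. Their sum lies in the face $\mathcal F$, so each lies in $\mathcal F$. Now $\mathcal F$ is a finite intersection of halfspaces $\{\langle p,\cdot\rangle\le0\}$. Taking $E=\{\langle p,X\rangle>0\}$ shows that each such event is null.

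**Step 1: extreme rays.** We claim that each $e=e_j$ satisfies

$$\mathbb P(e\in C_\omega+W)\ge q.\tag{9}$$

Write $e=c+\mathbb EU$ by Lemma 7. Then $e=Qc+\mathbb E[QU]$. By the face property, $Qc$ and, almost surely, $QU$ are nonnegative multiples of $e$.

If $Qc\ne0$, then $e\in C_Y+W\subset C_a+W$ for every $a$. Otherwise, Cauchy–Schwarz gives

$$\|e\|^2=\|\mathbb E[QU]\|^2\le\mathbb P(QU\ne0)\,\|e\|^2/q.$$

So with probability at least $q$, the vector $QU$ is a positive multiple of $e$. In that case $e\in C_\omega+W$, which proves (9).

**Step 2: the subspace $W$.** Put $W_a=C_a\cap W$ and $W_Y=C_Y\cap W$. We claim that

$$\mathbb E\operatorname{dist}^2(w,W_\omega)\le(1-q)\|w\|^2\qquad(w\in W).\tag{10}$$

Let $w'=w-\Pi_{W_Y}w$. Then $w'\in W$, $\|w'\|\le\|w\|$, and $\langle w',\cdot\rangle\le0$ on $W_Y$. Write $w'=c+\mathbb EU$ by Lemma 7. Applying $Q$ and the face property for $\{0\}$ gives $c\in W_Y$ and $U\in W_\omega$ almost surely. Hence $\langle w',\mathbb EU\rangle\ge\|w'\|^2$, and

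$$\mathbb E\|w'-qU\|^2\le(1-2q+q)\|w'\|^2\le(1-q)\|w\|^2.$$

Since $\Pi_{W_Y}w+qU\in W_\omega$, this proves (10).

Let $\Sigma=W_{\omega_1}+\dots+W_{\omega_N}$. Starting from $r_0=w$, define $r_i=r_{i-1}-\Pi_{W_{\omega_i}}r_{i-1}\in W$. Then $w-r_N\in\Sigma$. Independence and (10) give

$$\mathbb E\operatorname{dist}^2(w,\Sigma)\le(1-q)^N\|w\|^2.$$

If the convex cone $\Sigma$ is not all of $W$, finite-dimensional separation gives a unit vector $u\in W$ with $\langle u,\cdot\rangle\le0$ on $\Sigma$. For a fixed orthonormal basis $b_1,\dots,b_d$ of $W$, we then have

$$\sum_{i=1}^d\big(\operatorname{dist}^2(b_i,\Sigma)+\operatorname{dist}^2(-b_i,\Sigma)\big)\ge\sum_{i=1}^d\langle u,b_i\rangle^2=1.$$

By Markov's inequality,

$$\mathbb P(\Sigma\ne W)\le2d(1-q)^N.\tag{11}$$

**Step 3: conclusion.** By (9) and (11), outside an event of probability $(k+2d)(1-q)^N\le2n(1-q)^N$, we have $\Sigma=W$ and each $e_j$ lies in some $C_{\omega_i}+W$. Then (8) gives

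$$v\in C_{\omega_1}+\dots+C_{\omega_N}\subset\mathcal N_{S_N}(x).$$

For projections, take $x=\Pi_Sy$ and $v=y-x$. For variational inequalities, take $x=x^*$ and $v=-F(x^*)$.

**Sharpness.** Let $Y$ be the unit ball. Let $\omega\subset\{1,\dots,n\}$ contain each index independently with probability $q$, and put

$$g_\omega(x)=\Big(\sum_{i\in\omega}(x_i^+)^2\Big)^{1/2}.$$

Then $M_g=1$, $S=Y\cap\mathbb R^n_-$, and (EB) holds with equality. The vector $(1,\dots,1)\in\mathcal N_S(0)$ belongs to $\mathcal N_{S_N}(0)$ exactly when the samples cover every index. The failure probability is

$$1-\big(1-(1-q)^N\big)^n\ge\tfrac12\min\{1,n(1-q)^N\}.\qquad∎$$

## 6. Proof of Theorem 4

**Upper bound.** Draw $S_N$ once, run

$$u_t=\Pi_{S_N}(u_{t-1}-\gamma h_t),\qquad t=1,\dots,T,$$

and output the average $\bar u$. Compare this with the ideal run that projects onto $S$ and uses the same operator randomness. The ideal run has a feasible output, and it satisfies (5) with $R_t=0$ and $V_t(x)=\frac12\|u_t-x\|^2$.

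The $T$ points projected by the ideal run are independent of the constraint sample. By Theorem 3, all of them have the same projection onto $S_N$ as onto $S$, except with probability $2nT(1-q)^N$. When this holds, the two runs coincide by induction. Lemma 6 with a tuned step size, together with (1), gives

$$\mathbb E\operatorname{Err}(\bar u)\le\frac{4LD^2}T+\frac{(4M+7\sigma)D}{\sqrt T}+4BDnT(1-q)^N.$$

Take $T=\lceil1+LD^2/\varepsilon+(M^2+\sigma^2)D^2/\varepsilon^2\rceil$, and let $T_0=\lceil(BD/\varepsilon)^2\rceil$. If $T>T_0$, run instead $T_0$ rounds with batches of size $\lfloor T/T_0\rfloor$ and constants $(L,M)=(0,2B)$.

In both cases there are at most $T_0$ rounds, and the first two terms are $O(\varepsilon)$. The choice $N=\lceil q^{-1}\ln(nT_0BD/\varepsilon)\rceil$ makes the third term $O(\varepsilon)$. Rescaling $\varepsilon$ by an absolute constant proves the claim.

**Lower bound.** Let $Y=[0,D]$ and $F\equiv B$. Consider two instances.

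* In the first, every constraint is identically zero. Then $\operatorname{Err}(y)=By$.
* In the second, the sampled constraint is $D-x\le0$ with probability $q$ and is identically zero otherwise. Then $S=\{D\}$ and $\operatorname{Err}(y)=B(D-y)$.

Both satisfy (EB) with $M_g=1$. The two runs can be coupled to agree with probability at least $(1-q)^N$. Hence their expected errors sum to at least $BD(1-q)^N$, which forces $(1-q)^N\le2\varepsilon/(BD)$. Finally, $-\ln(1-q)\le2q$ for $q\le1/2$. ∎

## 7. Proof of Theorem 5

We regularize to single out one solution, transfer that solution to $S_N$ by Theorem 3, and approach it at a linear rate. The finite-constraint solver follows the accelerated sliding idea of [4, 9], with Tseng's steps [13] in the inner loop.

**Reduction.** Fix $u_0\in Y$ and put

$$\mu=\frac{\varepsilon}{2D^2},\qquad F_\mu(x)=F(x)+\mu(x-u_0),\qquad L'=L+\mu.$$

The operator $F_\mu$ is $\mu$-strongly monotone and $L'$-Lipschitz, and $\|F_\mu\|\le2B$ on $Y$. Let $x^*$ be the unique solution of $\mathrm{VI}(S,F_\mu)$. For $x\in S$,

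$$\langle F(x),x^*-x\rangle\le\langle F(x^*),x^*-x\rangle\le\mu D^2=\varepsilon/2.$$

Since $G$ is $B$-Lipschitz and $\Pi_S$ is nonexpansive,

$$\operatorname{Err}(y)\le\varepsilon/2+2B\|y-x^*\|.\tag{12}$$

By Theorem 3, $x^*$ solves $\mathrm{VI}(S_N,F_\mu)$ with probability at least $1-\delta$. We work on this event.

Put $\Lambda=2BD/\theta$ and $\beta=\Lambda H$, and define

$$\Phi(x)=\Lambda\max_{i\le N}g_{\omega_i}^+(x),\qquad\varphi(x)=\langle F_\mu(x^*),x-x^*\rangle+\mu\|x-x^*\|^2,\qquad P=\varphi+\Phi.$$

By (4), $\langle F_\mu(x^*),x-x^*\rangle\ge-2B\operatorname{dist}(x,S_N)\ge-\Phi(x)$ on $Y$. Hence

$$P(x)\ge\mu\|x-x^*\|^2\qquad(x\in Y).\tag{13}$$

The convex model

$$\Phi(x;y)=\Lambda\max_{i\le N}\big(g_{\omega_i}(y)+\langle\nabla g_{\omega_i}(y),x-y\rangle\big)^+$$

costs $N$ constraint calls to build. For $x,y\in Y$ it satisfies

$$0\le\Phi(x;y)\le\Phi(x)\le\Phi(x;y)+\tfrac\beta2\|x-y\|^2.\tag{14}$$

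**One epoch.** Note that $m=\lceil4\sqrt{\beta/\mu}\rceil$, and let $J=\lceil8L'/(\mu m)\rceil$. Start from $x_0=z_0=w_0\in Y$. For $k=1,\dots,m$, set

$$\tau_k=\frac2{k+1},\qquad\eta_k=\frac k{mL'},\qquad y_k=(1-\tau_k)x_{k-1}+\tau_kz_{k-1},$$

and let $\psi_k(z)=\Phi(z;y_k)+\frac\beta k\|z-z_{k-1}\|^2$. Starting from $w=w_{k-1}$, apply the following update $w\mapsto w^+$ a total of $J$ times:

$$p=\arg\min_{z\in Y}\Big\{\langle F_\mu(w),z\rangle+\psi_k(z)+\frac{\|z-w\|^2}{2\eta_k}\Big\},\qquad w^+=\Pi_Y\big[p-\eta_k(F_\mu(p)-F_\mu(w))\big].$$

Let $w_k$ be the final $w$, and let $z_k$ be the average of the $J$ points $p$. Set $x_k=(1-\tau_k)x_{k-1}+\tau_kz_k$.

**An epoch halves the distance to $x^*$.** Strong convexity of the subproblem gives

$$\begin{aligned}&\langle F_\mu(w),p-x^*\rangle+\psi_k(p)-\psi_k(x^*)+\tfrac\beta k\|p-x^*\|^2\\&\qquad\le\frac{\|w-x^*\|^2-\|p-x^*\|^2-\|p-w\|^2}{2\eta_k}.\end{aligned}$$

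Since $\eta_kL'\le1$, the definition of $w^+$ gives

$$\langle F_\mu(p)-F_\mu(w),p-x^*\rangle\le\frac{\|p-x^*\|^2+\|p-w\|^2-\|w^+-x^*\|^2}{2\eta_k}.$$

Add these inequalities. Strong monotonicity gives $\langle F_\mu(p),p-x^*\rangle\ge\varphi(p)$, and (14) gives $\Phi(x^*;y_k)=0$. Averaging over the $J$ updates and using convexity, we obtain

$$\varphi(z_k)+\psi_k(z_k)\le\frac{\Delta_{k-1}-\Delta_k}k,\qquad\Delta_k=\beta\|z_k-x^*\|^2+\frac{mL'}{2J}\|w_k-x^*\|^2.$$

Next, $x_k-y_k=\tau_k(z_k-z_{k-1})$ and $\tau_k/2\le1/k$. So (14) and convexity imply

$$P(x_k)\le(1-\tau_k)P(x_{k-1})+\tau_k\big(\varphi(z_k)+\psi_k(z_k)\big).$$

Multiplying by $k(k+1)$ gives

$$k(k+1)P(x_k)\le(k-1)kP(x_{k-1})+2(\Delta_{k-1}-\Delta_k).$$

Sum over $k$ and apply (13):

$$\mu\|x_m-x^*\|^2\le\Big(\frac{2\beta}{m^2}+\frac{L'}{mJ}\Big)\|x_0-x^*\|^2\le\frac\mu4\|x_0-x^*\|^2.$$

**Total cost.** Run $\ell$ epochs, each starting from the previous output. The final distance to $x^*$ is at most $2^{-\ell}D\le\varepsilon/(4B)$, so (12) gives $\operatorname{Err}\le\varepsilon$. Each epoch uses $Nm$ constraint calls and $2mJ\le2m+16+32LD^2/\varepsilon$ operator calls. ∎
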